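\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\AGL}{\mathrm{AGL}}
\newcommand{\GaL}{\Gamma\mathrm{L}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Finite groups with few classes of elements of prime order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite group $G$, let $r(G)$ be the largest number of conjugacy classes of elements of order $p$, as $p$ ranges over the primes. We prove that the rank of $G$ is bounded in terms of $r(G)$, and that $G$ has a nilpotent-by-abelian normal subgroup whose index is bounded in terms of $r(G)$. To bound the index of the soluble radical it is enough to count $\Aut(G)$-classes of elements of odd prime order. We deduce that $|G|$ is bounded in terms of the largest number of classes of elements having one and the same prime power order. These results extend to all finite groups the theorems on simple groups of Giudici, Morgan and Praeger and of Anzanello and Spiga. They also strengthen the versions of Landau's theorem due to H\'ethelyi and K\"ulshammer and to \c{C}{\i}narc{\i}, Keller, Mar\'oti and Simion.
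\end{abstract}

\section{Introduction}

Landau \cite{La} proved in 1903 that the order of a finite group is bounded in terms of its number of conjugacy classes. One line of later work, prompted by Brauer and including \cite{Py,Jai,BMT}, improves the bound. A second line asks how few of the classes need to be counted. H\'ethelyi and K\"ulshammer \cite{HK} showed that the classes of elements of prime power order suffice. Giudici, Morgan and Praeger \cite{GMP} showed that a nonabelian simple group $T$ can be examined one prime at a time: $|T|$ is bounded in terms of the largest number of $\Aut(T)$-classes of $p$-elements. They applied this to prime power coverings of groups \cite{GMP2}, and they asked what can be said about larger families of groups.

Their theorem has since been extended in two directions. \c{C}{\i}narc{\i}, Keller, Mar\'oti and Simion \cite{CKMS} bounded the order of an arbitrary finite group in terms of its largest number of conjugacy classes of $p$-elements. Anzanello and Spiga \cite{AS} showed that, for simple groups, elements of prime order are enough.

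This paper treats elements of prime order in arbitrary finite groups. Put
\[
r(G)=\max_{\text{primes } p} r_p(G),\quad\text{where}\quad r_p(G)=\#\{\text{conjugacy classes of elements of order $p$ in $G$}\}.
\]
Cyclic $2$-groups show that $r(G)$ does not bound $|G|$. Our main theorem says that it nevertheless controls the structure of $G$. We write $F(G)$ for the Fitting subgroup and $R(G)$ for the soluble radical. The \emph{rank} of $G$ is the least $\rho$ such that every subgroup of $G$ can be generated by $\rho$ elements.

\begin{thm}\label{t:main}
There is an increasing function $f$ such that every finite group $G$ with $r(G)\le m$ has the following properties.
\begin{enumerate}[\rm(i)]
\item The rank of $G$ is at most $f(m)$.
\item $G$ has a normal subgroup $G_0\ge F(G)$ of index at most $f(m)$ such that $G_0/F(G)$ is abelian.
\item If a prime divides $|G:F(G)|$, or divides $p-1$ for some prime divisor $p$ of $|G|$, then it is at most $f(m)$.
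\end{enumerate}
\end{thm}

For the insoluble part of $G$ we may count classes under the full automorphism group, as in \cite{GMP}, and we may ignore involutions. When $G$ is nonabelian simple, the next result gives the main theorems of \cite{GMP} and \cite{AS}.

\begin{thm}\label{t:rad}
There is an increasing function $g$ with the following property. If a finite group $G$ has at most $m$ $\Aut(G)$-classes of elements of order $p$ for every odd prime $p$, then $|G:R(G)|\le g(m)$.
\end{thm}

Theorem~\ref{t:main} yields a form of Landau's theorem that implies those of \cite{HK} and \cite{CKMS}.

\begin{cor}\label{c:order}
For every $m$, all but finitely many finite groups contain more than $m$ pairwise non-conjugate elements of the same prime power order.
\end{cor}

It is natural to ask whether the abelian section $G_0/F(G)$ in Theorem~\ref{t:main} is needed. This turns out to be exactly a question about primes.

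\begin{cor}\label{c:primes}
The following statements are equivalent.
\begin{enumerate}[\rm(a)]
\item For all finite groups $G$, the index $|G:F(G)|$ is bounded in terms of $r(G)$.
\item The largest prime factor of $p-1$ tends to infinity as $p$ runs through the primes.
\end{enumerate}
\end{cor}

Statement (b) is expected to be false, since there should be infinitely many primes of the form $2^i3^j+1$. Fermat primes cause a similar obstruction in the work of Moret\'o and Nguyen \cite{MN} on $p$-regular classes.

Our proofs use the classification of the finite simple groups and Stewart's theorem \cite{St} on large prime factors of cyclotomic values. We have not tried to optimise $f$ or $g$.

Section~\ref{s:prep} collects some preliminary results. Section~\ref{s:simple} deals with simple groups, and Section~\ref{s:linear} with linear groups that have few orbits on vectors. We prove Theorem~\ref{t:rad} in Section~\ref{s:rad} and treat soluble groups in Section~\ref{s:sol}. Section~\ref{s:proof} contains the proofs of Theorem~\ref{t:main} and the corollaries.

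\subsection{Commentary on the theorems}

The number of classes of $p$-elements cannot increase on passing to a quotient, and this fact underlies the arguments in \cite{HK,CKMS}. It fails for $r_p$. For example, let $q$ be even and let $Q$ be a Sylow $2$-subgroup of $\SU_3(q)$. The subgroup $Q\rtimes C_{q-1}$ has one class of involutions, while its quotient by $Z(Q)$ has $q+1$. In general a chief factor need not be represented by any element of prime order.

We therefore work at the bottom of the group. For odd $p$, a critical subgroup in the sense of Thompson supplies a subgroup of exponent $p$ on which $p'$-automorphisms act faithfully. The hypothesis gives few orbits on this subgroup, so we are led to linear groups with few orbits. In the soluble case these are built from groups $\GaL_1(p^d)$, and the main task is to bound $d$. We do this by taking $d$ maximal over all odd primes $p$ at once, and then studying a second prime, which is a large divisor of $p^d-1$. For $p=2$ there is no suitable subgroup of exponent $2$, and we use the zeros of a system of quadratic forms instead.

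\begin{remark}
Theorem~\ref{t:main} cannot be extended to bound the derived length of $F(G)$. For $k\ge2$, the kernel of $\SL_2(\mathbb{Z}/3^k\mathbb{Z})\to\SL_2(3)$ has only $26$ elements of prime order, and its derived length tends to infinity with $k$. Elementary abelian groups show that part (i) fails for $\Aut(G)$-classes.
\end{remark}

\section{Preparatory lemmas}\label{s:prep}

All groups are finite, apart from the algebraic groups in Section~\ref{s:simple}. A quantity is \emph{$m$-bounded} if it is at most some function of $m$ alone. In particular, such a bound does not depend on any prime that is under discussion. We always assume that $m\ge1$.

\begin{thm}[Thompson; see {\cite[Theorems 5.3.10 and 5.3.11]{Gor}}]\label{t:crit}
Every $p$-group $P$ has a characteristic subgroup $C$ such that $C/Z(C)$ is elementary abelian, $C_P(C)=Z(C)$, and every nontrivial $p'$-automorphism of $P$ acts nontrivially on $C$. If $p$ is odd, then every such automorphism acts nontrivially on $D=\Omega_1(C)$.
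\end{thm}

We call $C$ a \emph{critical subgroup} of $P$. Commutators in $C$ are central and have order dividing $p$. Hence, for odd $p$, the map $x\mapsto x^p$ is a homomorphism $C\to Z(C)$ with kernel $D$, and $D$ has exponent dividing $p$.

Let $\Phi_d$ denote the $d$th cyclotomic polynomial.

\begin{thm}[Stewart \cite{St}]\label{t:stewart}
For every $c$ there is a $d_0$ such that, for every prime $p$ and every $d\ge d_0$, the integer $\Phi_d(p)$ has a prime divisor greater than $cd$.
\end{thm}

Stewart's lower bound for the largest prime divisor is $d\exp(\log d/(104\log\log d))$. For $\Phi_d(a)$ it holds once $d$ exceeds a constant depending only on the number of distinct prime factors of $a$. This gives the uniformity in $p$.

\begin{lem}\label{l:basic}
Let $G$ be a group and let $p$ be a prime.
\begin{enumerate}[\rm(i)]
\item We have $r_p(G/O_{p'}(G))\le r_p(G)$. The same inequality holds for the numbers of classes under the respective automorphism groups.
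\item If $N\trianglelefteq G$, then the number of $N$-classes of elements of a given order in $N$ is at most $|G:N|$ times the number of $G$-classes of elements of that order.
\item If $x\in G$ has order $p$, then $p-1\le r_p(G)\,|N_G(\langle x\rangle):C_G(x)|$.
\item Let $D$ be a group of exponent $p$, and let $A$ be a group of automorphisms of $D$ with at most $m$ orbits on $D\setminus\{1\}$. Then a maximal chain of $A$-invariant normal subgroups of $D$ has at most $m$ factors, and $A$ has at most $m+1$ orbits on each factor.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), note that elements of order $p$ lift to elements of order $p$, and that $O_{p'}(G)$ is characteristic. For (ii), a $G$-class in $N$ splits into at most $|G:N|$ classes of $N$. For (iii), two generators of $\langle x\rangle$ are conjugate in $G$ only if they are conjugate in $N_G(\langle x\rangle)$. For (iv), each term of the chain contains an orbit that misses the previous term, and orbits map onto orbits in each factor.
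\end{proof}

A soluble group $G$ has \emph{$\ell$-length at most $1$} if $G/O_{\ell'}(G)$ has a normal Sylow $\ell$-subgroup. In that case every $\ell$-chief factor can be detected by an element of order $\ell$, in the following sense.

\begin{lem}\label{l:auto}
Let $G$ be soluble of $\ell$-length at most $1$, and let $U$ be a chief factor of $G$ of $\ell$-power order. Then $\ell-1\le r_\ell(G)\cdot\exp(G/C_G(U))$.
\end{lem}

\begin{proof}
By Lemma~\ref{l:basic}(i) we may assume that $G=P\rtimes K$, where $P$ is an $\ell$-group and $K$ is an $\ell'$-group. We may regard $U$ as a section of $P$. Put $X=C_K(U)$, so that $C_G(U)=PX$. By coprime action $C_P(X)$ covers $U$, so it contains an element $x$ of order $\ell$.

Let $N=N_G(\langle x\rangle)$. As $X\le C_G(x)$, we have $N\cap PX=(N\cap P)X\le C_G(x)$. Thus the cyclic group $N/C_G(x)$ is a section of $G/C_G(U)$. Now apply Lemma~\ref{l:basic}(iii).
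\end{proof}

\section{The simple groups}\label{s:simple}

The next lemma is a variant of the theorem of Anzanello and Spiga \cite{AS}. We need some control over the prime, and over lifting to covering groups, so we include a proof. For automorphism groups and Schur multipliers of simple groups we refer to \cite{GLS}.

\begin{lem}\label{l:simple}
Let $m$ be given. For all but finitely many nonabelian simple groups $T$ there is an odd prime $p$ such that
\begin{enumerate}[\rm(a)]
\item $T$ is not of Lie type in characteristic $p$, and
\item $T$ contains $m+1$ elements of order $p$, no two of them conjugate in $\Aut(T)$, each of which lifts to an element of order $p$ in every perfect central extension of $T$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $k=5m+10$. For $p\in\{3,5\}$ and $1\le j\le m+1$, let $y_j\in\Alt(k)$ be a product of $j$ disjoint $p$-cycles. The Schur multiplier of $\Alt(k)$ has order $2$, so $y_j$ lifts to an element of order $p$ in every central extension of $\Alt(k)$. This settles the case $T=\Alt(n)$ with $n\ge k$.

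\medskip\noindent\emph{Case: $T$ is classical, with natural module of dimension greater than $4k$.}\quad
Choose $p\in\{3,5\}$ different from the characteristic. The quasisimple matrix group covering $T$ has a subgroup $\Alt(k)$ for which the natural module is the sum of two copies of the permutation module and a trivial module. If there is a form, we take the two copies to be totally singular subspaces in duality. The fixed space of $y_j$ has codimension $2j(p-1)<2k$, so it is the largest eigenspace of $y_j$. The dimension of the largest eigenspace over the algebraic closure is unchanged by scalar multiplication, and by inner, diagonal, field and inverse-transpose automorphisms. Hence the images of the $y_j$ in $T$ lie in distinct $\Aut(T)$-classes, and (b) holds.

\medskip\noindent\emph{Case: $T$ is any other group of Lie type.}\quad
Here the Lie rank is $m$-bounded. Let $T$ be defined over $\FF_q$, where $q=s^a$ with $s$ prime. We must consider large $q$. Let $p$ be the largest prime divisor of $q^2-1$, or of $q^2+1$ if $T$ is a Suzuki group.

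We claim that $p/a\to\infty$ as $q\to\infty$. For large $a$ this follows from Theorem~\ref{t:stewart}, applied to $\Phi_{2a}(s)$ or $\Phi_{4a}(s)$. For bounded $a$ it follows from St{\o}rmer's theorem \cite{Sto} that the largest prime factor of $x^2-1$ tends to infinity with $x$. So, for large $q$, the prime $p$ is odd, divides $|T|$, and does not divide the order of the Schur multiplier of $T$. Also $p\ne s$.

Let $x\in T$ have order $p$. The group of inner-diagonal automorphisms of $T$ has index at most $6a$ in $\Aut(T)$, and it lies in a simple algebraic group of adjoint type, with Weyl group $W$ say. The element $x$ lies in a maximal torus of this algebraic group, and conjugate elements of that torus are conjugate under $W$. Therefore
\begin{equation}\label{e:weyl}
|N_{\Aut(T)}(\langle x\rangle):C_{\Aut(T)}(x)|\le 6a|W|.
\end{equation}
Thus the generators of $\langle x\rangle$ meet at least $(p-1)/(6a|W|)$ classes of $\Aut(T)$. This exceeds $m$ when $q$ is large.
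\end{proof}

\begin{remark}
In \cite[Remark 1.3]{GMP} it is asked whether the order of an exceptional simple group $T$ of Lie type is bounded in terms of the largest number of $\Aut(T)$-classes of elements of order $\exp(T)_p$. It is. Take $p$ as in the last case above, and let $y\in T$ have order $\exp(T)_p$. By \eqref{e:weyl}, applied to a power of $y$ of order $p$, the generators of $\langle y\rangle$ meet at least $(p-1)/(6a|W|)$ classes of $\Aut(T)$.
\end{remark}

\section{Linear groups with few orbits}\label{s:linear}

In this section $V$ is a finite vector space over $\FF_p$. Every irreducible subgroup $H$ of $\GL(V)$ transitively permutes the summands of a decomposition
\begin{equation}\label{e:blocks}
V=V_1\oplus\dots\oplus V_t
\end{equation}
in which the stabiliser of $V_1$ induces a primitive irreducible group $H_1$ on $V_1$. Then $H\le H_1\wr\Sym(t)$, and the number of nonzero coordinates of a vector is constant on $H$-orbits.

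The first lemma records standard facts about primitive groups. For $e\ge1$ put $\beta(e)=e^{2+4\log_2e}$.

\begin{lem}\label{l:prim}
Let $H\le\GL(V)$ be irreducible and primitive, and let $Z$ be a maximal abelian normal subgroup of $H$. Put $C=C_H(Z)$ and $F=F(C)$. Then $K=\FF_p[Z]$ is a field, $H$ acts semilinearly over $K$, and $C$ is the group of $K$-linear elements of $H$. We have $Z(F)=Z$. The irreducible $F$-submodules of $V$ are absolutely irreducible over $K$, of dimension $e$ where $e^2=|F:Z|$. At most $\beta(e)$ automorphisms of $F$ centralise $Z$.
\end{lem}

\begin{proof}
Normal subgroups of $H$ act homogeneously on $V$. This gives the assertions about $K$, and shows that $Z$ is cyclic. The maximality of $Z$ gives $Z(F)=Z$. If $F$ had class $c\ge3$, then $\gamma_{c-1}(F)Z$ would be an abelian normal subgroup of $H$ properly containing $Z$. So $F'\le Z$.

Since $O_p(H)=1$, the group $F$ has order prime to $p$. An absolutely irreducible constituent of the $KF$-module $V$ is faithful on $Z$, so its character vanishes outside $Z$. It therefore has degree $|F:Z|^{1/2}$ and is realised over $K$.

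Finally, $F/Z$ has order $e^2$ and is generated by at most $2\log_2e$ elements, so it has at most $e^{4\log_2e}$ automorphisms. The automorphisms of $F$ that centralise both $Z$ and $F/Z$ correspond to elements of $\Hom(F/Z,Z)$, which has order at most $e^2$.
\end{proof}

\begin{lem}\label{l:few}
Let $H\le\GL(V)$ be irreducible, with at most $m$ orbits on $V$. Then $H$ has an $m$-bounded number of nonabelian composition factors. Each of them either has $m$-bounded order or is of Lie type in characteristic $p$.
\end{lem}

\begin{proof}
We start with an observation that does not use irreducibility of $H$. Let $S\trianglelefteq H$ and let $W$ be an irreducible $S$-submodule of $V$. If $h\in H$ maps a nonzero vector of $W$ into $W$, then $Wh=W$. Hence the stabiliser $H_W$ has at most $m$ orbits on $W$. It acts semilinearly over the field $K=\End_S(W)$. Suppose that its $K$-linear elements induce at most $b$ automorphisms of the group $S^W$ induced by $S$ on $W$. Then $H_W$ induces a group of order at most $|K|^2b$ on $W$. With $e=\dim_KW$ we get $|K|^e\le m|K|^2b$, and so
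\begin{equation}\label{e:dim}
2^{e-2}\le mb.
\end{equation}

In \eqref{e:blocks} we have $t\le m$, and $H_1$ has at most $m$ orbits on $V_1$. The kernel of the action of $H$ on the summands is a subdirect product of $t$ groups, each isomorphic to a normal subgroup of $H_1$. We may therefore assume that $H$ is primitive. We use the notation of Lemma~\ref{l:prim}.

Applying \eqref{e:dim} with $S=F$ and $b=\beta(e)$ shows that $e$ is $m$-bounded. Hence so is $|C:C_C(F)|$. Let $E=L_1\cdots L_k$ be the product of the components of $C$. Since $FE$ is the generalised Fitting subgroup of $C$, we have $C_C(FE)=Z$. Thus $C_C(F)/Z$ embeds in $\Aut(E)$. By the Schreier property, the nonabelian composition factors of $C_C(F)$ are the groups $L_i/Z(L_i)$ and those of a subgroup of $\Sym(k)$. As $H/C$ is cyclic, it remains to bound $k$ and to examine the $L_i$.

\medskip\noindent\emph{The number of components.}\quad
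Let $W$ be an irreducible $E$-submodule of $V$. It is faithful, since $V$ is homogeneous for $E$. Over $K'=\End_E(W)$ we have $W=W_1\otimes\dots\otimes W_k$, where $W_i$ is an absolutely irreducible $L_i$-module of dimension at least $2$. For $0\ne w\in W$, count the indices $i$ for which $w$ generates an irreducible $K'L_i$-module. This number is constant on $H_W$-orbits. If $u_i,u_i'\in W_i$ are linearly independent and $2\le j\le k$, then its value at
\[
(u_1\otimes\dots\otimes u_j+u_1'\otimes\dots\otimes u_j')\otimes u_{j+1}\otimes\dots\otimes u_k
\]
is $k-j$. Hence $k\le m+1$.

\medskip\noindent\emph{A single component.}\quad
Let $L=L_i$ and $T=L/Z(L)$. The group $N_H(L)$ has at most $km$ orbits on $V$. Apply the observation to its normal subgroup $L$ and a nontrivial irreducible $L$-submodule $W$, of dimension $e$ over its endomorphism field. This gives
\begin{equation}\label{e:comp}
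2^{e-2}\le km\,|\Aut(T)|.
\end{equation}
Suppose that $T$ is of Lie type in characteristic other than $p$. The bounds of Landazuri and Seitz \cite{LS} give $\log|\Aut(T)|\le c(\log e)^2$ for an absolute constant $c$. So \eqref{e:comp} bounds $e$, and hence also $|T|$.

Suppose that $T=\Alt(n)$ with $n$ large. By the results of James \cite{Jam} and Wagner \cite{Wag}, either $e\ge n^2/5$ or $W$ is the fully deleted permutation module over $\FF_p$. In the first case \eqref{e:comp} bounds $n$. In the second case the normaliser of $T$ in $\GL(W)$ is $\FF_p^\times\times\Sym(n)$. With $v_1,\dots,v_n$ the permutation basis, consider the vectors $\sum_{i\le j}(v_{2i-1}-v_{2i})$ for $1\le j<n/4$. They lie in distinct orbits, because the largest number of equal coordinates is an invariant and equals $n-2j$. Again $n$ is $m$-bounded.
\end{proof}

For soluble groups we need to assume only that there is one long orbit. The next lemma is close to Seager's theorem \cite{Sea} on soluble linear groups with few orbits.

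\begin{lem}\label{l:long}
Let $H\le\GL(V)$ be soluble and irreducible, with an orbit of length at least $|V|/n$. Then one of the following holds.
\begin{enumerate}[\rm(1)]
\item $|V|$ is $n$-bounded.
\item $V=\FF_q^{\,t}$ with $q=p^d$, and $H\le\GaL_1(q)\wr\Sym(t)$. The normal subgroup $B=H\cap(\FF_q^\times)^t$ satisfies
\[
|B|\ge\frac{q^t}{n(3d)^t},
\]
and $t$ is bounded in terms of $n$ and $q$.
\end{enumerate}
\end{lem}

\begin{proof}
Take the decomposition \eqref{e:blocks}. For fixed $|V_1|$, the largest proportion of vectors having a given number of nonzero coordinates tends to $0$ as $t\to\infty$. Hence $t$ is bounded in terms of $n$ and $|V_1|$.

A soluble subgroup of $\Sym(t)$ has order at most $24^{(t-1)/3}<3^t$ by Dixon \cite{Dix}. Thus $|V_1|^t/n\le|H|\le(3|H_1|)^t$, which gives $|V_1|\le3n|H_1|$.

Apply Lemma~\ref{l:prim} to $H_1$, and write $|K|=q=p^d$ and $u=\dim_KV_1$. As $C$ is soluble we have $C_C(F)=Z$, so $|H_1|\le dq\beta(u)$. If $u\ge2$, then $d\le2q^{1/2}$ gives
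\[
|V_1|^{1/4}\le q^{u-3/2}\le6n\,\beta(\log_2|V_1|).
\]
So $|V_1|$ is $n$-bounded, and (1) holds. If $u=1$, then $H_1\le\GaL_1(q)$ and $|H:B|\le(3d)^t$, so (2) holds.
\end{proof}

\section{The soluble radical}\label{s:rad}

\begin{prop}\label{p:factors}
Let $p$ be an odd prime, and let $G$ have at most $m$ $\Aut(G)$-classes of elements of order $p$. Then $G$ has an $m$-bounded number of nonabelian composition factors of order divisible by $p$. Each such factor $T$ satisfies one of the following.
\begin{enumerate}[\rm(a)]
\item $|T|$ is $m$-bounded.
\item $T$ is of Lie type in characteristic $p$.
\item $T=L/Z(L)$ for a quasisimple group $L$ whose noncentral elements of order $p$ map into at most $m$ $\Aut(T)$-classes of $T$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{l:basic}(i) we may assume that $O_{p'}(G)=1$. The generalised Fitting subgroup of $G$ is then $PE$, where $P=O_p(G)$ and $E=L_1\cdots L_k$ is the product of the components. Each $L_i$ has order divisible by $p$. Put $A=\Aut(G)$.

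By a theorem of It\^o \cite[Satz IV.5.5]{Hu}, a group whose elements of odd prime order $p$ are all central has a normal $p$-complement. So each $L_i$ has a noncentral element $x_i$ of order $p$. The product $x_1\cdots x_j$ has order $p$, and its image in $E/Z(E)$ has exactly $j$ nontrivial coordinates. Hence $k\le m$. An automorphism of $G$ that maps a noncentral element of $L_i$ into $L_i$ must normalise $L_i$. Therefore each $L_i/Z(L_i)$ satisfies (c).

Let $D$ be the subgroup of $P$ given by Theorem~\ref{t:crit}. Let $V_1,\dots,V_s$ be the factors of a maximal chain of $A$-invariant subgroups of $D$. These are irreducible $\FF_pA$-modules. By Lemma~\ref{l:basic}(iv), we have $s\le m$, and $A$ has at most $m+1$ orbits on each $V_i$.

Let $N$ consist of the elements of $G$ that centralise every $V_i$ and normalise every $L_j$. Then $G/N$ is a subdirect product of a subgroup of $\Sym(k)$ and normal subgroups of the linear groups induced by $A$ on the $V_i$. By Lemma~\ref{l:few}, it has an $m$-bounded number of nonabelian composition factors, and each satisfies (a) or (b).

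A $p'$-element of $N$ centralises $D$, and hence centralises $P$. So $N/C_N(P)$ is a $p$-group. The group $C_N(PE)$ is abelian, and $C_N(P)/C_N(PE)$ embeds in $\prod_i\Aut(L_i)$ and contains the inner automorphisms of $E$. By the Schreier property, the only nonabelian composition factors of $N$ are the $k$ groups $L_i/Z(L_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rad}]
Let $T$ be a nonabelian composition factor of $G$. Suppose that $T$ is not one of the finitely many exceptions in Lemma~\ref{l:simple}, and let $p$ be the prime given there. Then (b) and (c) of Proposition~\ref{p:factors} fail for $p$, so (a) holds. In every case, therefore, $|T|$ is $m$-bounded.

Each such $T$ has an odd prime divisor, and this prime is $m$-bounded. So Proposition~\ref{p:factors} also bounds the total number of nonabelian composition factors. Hence the socle of $G/R(G)$ has $m$-bounded order, and $G/R(G)$ embeds in the automorphism group of its socle.
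\end{proof}

\section{The soluble groups}\label{s:sol}

Throughout this section $G$ is soluble and $r(G)\le m$. For each prime $p$ put $\overline G_p=G/O_{p'}(G)$ and $P_p=O_p(\overline G_p)$. Fix a critical subgroup $X_p$ of $P_p$, and put $Z_p=Z(X_p)$.

By Lemma~\ref{l:basic}(i) we have $r_p(\overline G_p)\le m$. The subgroup $P_p$ contains its centraliser in $\overline G_p$. So no nontrivial $p'$-element of $\overline G_p$ centralises $X_p$, or centralises $\Omega_1(X_p)$ if $p$ is odd. In particular the centraliser of $X_p$ in $\overline G_p$ is a normal $p$-subgroup, and hence is equal to $Z_p$.

\begin{lem}\label{l:rank}
If $Z_p$ and $X_p/Z_p$ have rank at most $\rho$, then the Sylow $p$-subgroups of $G$ have $\rho$-bounded rank.
\end{lem}

\begin{proof}
Let $S$ be a Sylow $p$-subgroup of $\overline G_p$. A $p$-group of automorphisms of an abelian $p$-group of rank at most $\rho$ has rank at most $\rho(5\rho-1)/2$, by \cite[Lemma 5]{Ros}. This applies to the groups that $S$ induces on $Z_p$ and on $X_p/Z_p$. If $S_1$ is the common kernel of these two actions, then $S_1/Z_p$ embeds in $\Hom(X_p/Z_p,Z_p)$, which has rank at most $\rho^2$. The rank of an extension is at most the sum of the ranks of its factors, so the result follows.
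\end{proof}

The next lemma is the step in which we change primes.

\begin{lem}\label{l:degree}
Let $V$ be an irreducible $\FF_pG$-module such that the induced linear group $H$ satisfies Lemma~\ref{l:long}{\rm(2)}, with parameters $n$, $d$ and $t$. Suppose that $G$ has $\ell$-length at most $1$ for every prime $\ell>\max\{c,d\}$. Then $d$ is bounded in terms of $m$, $n$, $t$ and $c$.
\end{lem}

\begin{proof}
If $d$ is large enough in terms of these parameters, then by Theorem~\ref{t:stewart} there is a prime $\ell$ dividing $q-1$ with
\[
\ell>d\cdot\max\{c,\ 3n,\ m\,t!+1\}.
\]
The index of $B$ in $(\FF_q^\times)^t$ is at most $n(3d)^t<\ell^t$, so $\ell$ divides $|B|$. Choose a minimal normal subgroup $U$ of $H$ inside $O_\ell(B)$, and regard it as a chief factor of $G$. Since $B$ is abelian, $G/C_G(U)$ is a quotient of $H/B$. The latter embeds in $C_d\wr\Sym(t)$, so its exponent divides $d\,t!$. Now Lemma~\ref{l:auto} gives $\ell-1\le md\,t!$, which is a contradiction.
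\end{proof}

\begin{prop}\label{p:odd}
There are $m$-bounded numbers $c_1$ and $\rho_1$ such that $G$ has $\ell$-length at most $1$ for every prime $\ell>c_1$, and every Sylow subgroup of $G$ of odd order has rank at most $\rho_1$.
\end{prop}

\begin{proof}
For each odd prime $p$ put $D_p=\Omega_1(X_p)$. Call the factors of a chief series of $\overline G_p$ through $D_p$ that lie in $D_p$ the \emph{test modules} for $p$. By Lemma~\ref{l:basic}(iv) there are at most $m$ of them, and $G$ has at most $m+1$ orbits on each.

We may therefore apply Lemma~\ref{l:long} with $n=m+1$. Let $c_0$ be the bound in part (1) of that lemma. Every test module of order greater than $c_0$ satisfies part (2), with some parameters $d$ and $t$. Counting nonzero coordinates shows that $t\le m$. Let $d^*$ be the largest value of $d$ that occurs for \emph{any} odd prime, with $d^*=0$ if there is none. Put $c=\max\{c_0,m,2\}$.

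Let $\ell>\max\{c,d^*\}$ be a prime. Every test module for $\ell$ has order greater than $c_0$. So $G$ induces on it a subgroup of $\GaL_1(\ell^d)\wr\Sym(t)$ with $d,t<\ell$, and this is an $\ell'$-group. An $\ell'$-element of $\overline G_\ell$ that centralises all the test modules for $\ell$ centralises $D_\ell$, and so is trivial. Hence the common kernel of these modules in $\overline G_\ell$ is a normal Sylow $\ell$-subgroup. Thus $G$ has $\ell$-length at most $1$.

If $d^*>0$, then Lemma~\ref{l:degree} applies to a test module with $d=d^*$, and shows that $d^*$ is $m$-bounded. This proves the first assertion, with $c_1=\max\{c,d^*\}$.

It also shows that all test modules have $m$-bounded dimension. So there is an $m$-bounded $\rho$ with $|D_p|\le p^\rho$ for all odd $p$. As $\Omega_1(Z_p)\le D_p$, the abelian group $Z_p$ has rank at most $\rho$. Since $X_p/D_p$ embeds in $Z_p$, the group $X_p$ has rank at most $2\rho$. Now apply Lemma~\ref{l:rank}.
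\end{proof}

\begin{prop}\label{p:two}
The Sylow $2$-subgroups of $G$ have $m$-bounded rank.
\end{prop}

\begin{proof}
\emph{Claim:}\quad If $V$ is an irreducible $\FF_2G$-module on which $G$ has an orbit of length at least $|V|/n$, then $|V|$ is bounded in terms of $m$ and $n$.

\medskip\noindent\emph{Proof of Claim:}\quad
We may assume that Lemma~\ref{l:long}(2) holds, with $q=2^d$. It suffices to bound $d$, so suppose that $d\ge10$. Then $3d\le q^{1/2}$, and hence $|B|\ge q^{t/2}/n$. On the other hand, $B$ is an abelian section of $G$ whose exponent divides the odd number $q-1$. So $|B|\le q^{\rho_1}$ by Proposition~\ref{p:odd}. Thus $t\le2\rho_1+2\log_2n$. Lemma~\ref{l:degree}, with $c=c_1$, now bounds $d$. This proves the claim.

\medskip
Write $X=X_2$ and $Z=Z_2$. Lemma~\ref{l:basic}(iv) and the claim show that $|\Omega_1(Z)|$ is $m$-bounded. So the rank $\rho$ of $Z$ is $m$-bounded. By Lemma~\ref{l:rank} it remains to bound the order of the $\FF_2G$-module $W=X/Z$.

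Define $Q\colon W\to Z/Z^2$ by $Q(xZ)=x^2Z^2$. Since $(xy)^2=x^2y^2[y,x]$, this map is given by $\rho$ quadratic forms over $\FF_2$. If $x\notin Z$ and $Q(xZ)$ is trivial, then $x^2=z^2$ for some $z\in Z$, and $xz^{-1}$ is an involution in $xZ$. Therefore the set $\mathcal Z$ of zeros of $Q$ is a union of at most $m+1$ orbits of $G$.

Warning's theorem \cite[Theorem 6.11]{LN} states that a system of polynomials over $\FF_2$ in $N$ variables, whose degrees have sum $\delta$ and which has a common zero, has at least $2^{N-\delta}$ common zeros. Hence
\begin{equation}\label{e:warning}
|Y\cap\mathcal Z|\ge|Y|/4^\rho\quad\text{for every subspace $Y$ of $W$.}
\end{equation}

Let $Y'<Y$ be submodules of $W$. By \eqref{e:warning}, the image of $Y\cap\mathcal Z$ in $Y/Y'$ has at least $|Y/Y'|/4^\rho$ elements. So $G$ has an orbit on $Y/Y'$ of length at least $|Y/Y'|/((m+1)4^\rho)$. By the claim, every composition factor of $W$ has $m$-bounded order.

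Moreover, if $|Y:Y'|>4^\rho$, then \eqref{e:warning} shows that $Y\setminus Y'$ contains a $G$-orbit lying in $\mathcal Z$. So any $2\rho+1$ consecutive factors of a composition series account for a new orbit in $\mathcal Z$. The composition length of $W$ is therefore at most $(m+1)(2\rho+1)$, and $|W|$ is $m$-bounded.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $r(G)\le m$. Put $R=R(G)$ and $F=F(G)=F(R)$. By Theorem~\ref{t:rad} the index $|G:R|$ is $m$-bounded. By Lemma~\ref{l:basic}(ii) we have $r(R)\le m'$, where $m'=m|G:R|$. So the results of Section~\ref{s:sol} apply to $R$, with $m'$ in place of $m$.

\medskip\noindent\emph{Part (i).}\quad
By Propositions~\ref{p:odd} and~\ref{p:two}, the Sylow subgroups of $R$ have $m$-bounded rank. Kov\'acs \cite{Kov} proved that a soluble group whose Sylow subgroups are all $d$-generated is $(d+1)$-generated. Applying this to the subgroups of $R$ shows that the rank $\rho$ of $R$ is $m$-bounded. The rank of $G$ is at most $\rho+\log_2|G:R|$.

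\medskip\noindent\emph{Part (ii).}\quad
Every chief factor of $R$ has dimension at most $\rho$. By Mal'cev's theorem \cite[Chapter 3]{We}, the soluble irreducible group that $R$ induces on it has an abelian subgroup of index at most $\mu$, where $\mu$ depends only on $\rho$. Let $R_0$ be the intersection of all subgroups of $R$ of index at most $\mu$. This subgroup is characteristic, and it has $m$-bounded index because $R$ is $\rho$-generated. Its derived subgroup centralises every chief factor of $R$, and so lies in $F$. We take $G_0=R_0F$.

\medskip\noindent\emph{Part (iii).}\quad
Let $\ell$ be a prime dividing $|G:F|$. We may assume that $\ell>|G:G_0|$, and by Proposition~\ref{p:odd} that $R$ has $\ell$-length at most $1$. Then $R$ has a chief factor of $\ell$-power order between $F$ and $G_0$, and $G_0$ centralises it. Lemma~\ref{l:auto} gives $\ell-1\le m'|R:G_0|$. Thus $\ell$ is $m$-bounded.

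Now let $p$ be any prime dividing $|G|$. If $p$ divides $|G:F|$, then $p$ itself is $m$-bounded. Otherwise take $x\in O_p(G)$ of order $p$, and put $N=N_G(\langle x\rangle)$. As $F$ is nilpotent, $N\cap F$ centralises $x$. So $a=|N:C_G(x)|$ divides $|G:F|$. Also $a$ divides $p-1$, and $(p-1)/a\le m$ by Lemma~\ref{l:basic}(iii). Hence every prime divisor of $p-1$ is $m$-bounded.

Taking $f$ to be an increasing function that exceeds all these bounds completes the proof.\qed

\begin{proof}[Proof of Corollary~\ref{c:order}]
Suppose that $G$ has at most $m$ classes of elements of order $q$ for every prime power $q$. Then $r(G)\le m$. Let $F$ and $G_0$ be as above.

Let $y\in G_0$ be an $\ell$-element whose image in $G_0/F$ has order $\ell^a>1$. The generators of $\langle y\rangle$ all have the same order. They have $\ell^{a-1}(\ell-1)$ distinct images in $G_0/F$, and each class of $G/F$ in this abelian group has size at most $|G:G_0|$. Hence $\ell^a\le2m|G:G_0|$. So $G_0/F$ has $m$-bounded exponent and rank, and $|G:F|$ is $m$-bounded.

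Let $P$ be a Sylow subgroup of $F$. It is a direct factor of $F$, so by Lemma~\ref{l:basic}(ii) it has at most $m|G:F|$ classes of elements of each order. Thus $P$ has at most $1+m|G:F|\log_2|P|$ classes in all. By the theorem of Jaikin-Zapirain \cite{Jai}, for each constant $c$ only finitely many groups $P$ of prime power order have at most $c\log_2|P|$ conjugacy classes. So every Sylow subgroup of $F$ has $m$-bounded order. Hence $|F|$ and $|G|$ are $m$-bounded.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:primes}]
Let $p$ be an odd prime and let $G=\AGL_1(p)$. Then $r_p(G)=1$, and $r_\ell(G)=\ell-1$ for each prime $\ell$ dividing $p-1$. Also $|G:F(G)|=p-1$. So (a) implies (b).

Conversely, assume (b) and let $r(G)\le m$. By Theorem~\ref{t:main}(iii), all prime divisors of $|G|$ are $m$-bounded. By Theorem~\ref{t:main}(i), all chief factors of $R=R(G)$ then have $m$-bounded order. The subgroup $F(G)$ is the intersection of their centralisers in $R$. These centralisers have $m$-bounded index, and $R$ has an $m$-bounded number of generators, so $|R:F(G)|$ is $m$-bounded. Together with Theorem~\ref{t:rad} this gives (a).
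\end{proof}

\end{document}
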